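# The rationality problem for tori split by cyclic extensions of degree $6q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voskresenskii conjectured that the cyclotomic tori $T_n$ are rational. This is known when $n$ has at most two prime divisors, and the first open case is $T_{30}$. We prove the conjecture up to degree two for $n=6q$, where $q\ge5$ is any prime, over an arbitrary field. Namely, there are rational maps $\mathbb P^d\dashrightarrow T_{6q}\dashrightarrow\mathbb P^d$, both of degree two. The same bound holds for every stably rational torus split by a cyclic extension of degree $6q$. We also show that $T_{30}$ is birational to a conic bundle over $\mathbb P^7$. The key fact is that inversion on a suitable split torus is birationally conjugate to the projective duality of plane polygons. Rationality itself remains open.

## 1. Introduction

Let $k$ be a field. A variety over $k$ is *rational* if it is birational to a projective space, and *stably rational* if its product with some projective space is rational. The stable rationality of a torus can be read from its character lattice. In this way Hasegawa, Kanai and Oki [HKO] decide it for large classes of multinorm one tori, including those with cyclic or dihedral splitting field. No such criterion is known for rationality.

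This paper concerns the passage from stable rationality to rationality in the cyclic case. Let $L/k$ be cyclic of degree $n$. For $e\mid n$, the *cyclotomic torus* $T_e$ is the torus with character lattice $\mathbb Z[\zeta_e]$, on which a generator of $\operatorname{Gal}(L/k)$ acts by $\zeta_e$. It is stably rational. Chistov [Chi] proved that every stably rational torus split by $L$ is birational to a product of such tori.

Voskresenskii conjectured that $T_n$ is always rational. By work of Voskresenskii and Klyachko, this holds if $n$ has at most two prime divisors; see [Kly], [Vos98], [FvG]. A general proof was announced in [Vos99], but the later literature treats the conjecture as open ([RS], [Kun], [FvG]), and we do not use that paper. The conjecture underlies torus-based cryptography [RS], and Kunyavskii [Kun] singles out the eight-dimensional torus $T_{30}$ as the first challenge. The closest earlier result that we know is the rationality of $T_{30}\times\mathbb A^2$ in [DG+], which needs two extra variables.

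Our main result needs no extra variables, and its bound is independent of $q$.

**Theorem 1.1.** *Let $k$ be a field, $q\ge5$ a prime, and $T$ a stably rational $k$-torus of dimension $d$ split by a cyclic extension of degree $6q$. Then there are separable dominant rational maps over $k$*
$$\mathbb P^d\dashrightarrow T\dashrightarrow\mathbb P^d,$$
*each of degree at most two. In particular, this holds for $T_{30},T_{42},T_{66},\dots$.*

Lowering either degree to one would prove Voskresenskii's conjecture for $n=6q$. We have not been able to do this.

Theorem 1.1 follows from a statement that also allows dihedral extensions. For an étale $k$-algebra $E$, put
$$I_E:=\operatorname{Ker}\bigl(\mathbb Z[\operatorname{Hom}_k(E,k^{\rm sep})]\to\mathbb Z\bigr).$$
This is the cocharacter lattice of the multinorm one torus of $E/k$. Consider the following data:

- a separable quadratic field extension $K/k$;
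- an étale $k$-algebra $A$ of degree $3$;
- a separable field extension $B/k$ of degree $q\ge5$, with $q$ prime to $6$, whose Galois closure has group $C_q$ or $D_q$.

Here $q$ need not be prime. Let $T(K,A,B)$ be the torus of dimension $2q-2$ with character lattice $I_K\otimes I_A\otimes I_B$.

**Theorem 1.2.** *There are fields*
$$k(x_1,\dots,x_{2q-2})\subset k\bigl(T(K,A,B)\bigr)\subset k(y_1,\dots,y_{2q-2}),$$
*where the outer two are purely transcendental over $k$ and both extensions are separable of degree two.*

The first inclusion comes from a conic bundle structure.

**Theorem 1.3.** *There is a field $F/k$, depending only on $K$ and $B$, with the following properties.*

1. *$F(t_1,\dots,t_6)$ is purely transcendental over $k$. If $q=5$, then $F$ itself is purely transcendental, of transcendence degree two.*
2. *For every $A$, the field $k(T(K,A,B))$ is the function field of a conic $\mathrm N_{K/k}(z)=f$ over $F(t_1,\dots,t_5)$, where $f$ is a polynomial of degree six.*

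*In particular, $T_{30}$ is birational to a conic bundle over $\mathbb P^7$.*

**Remark 1.4.** By Theorem 1.2, a $k$-point in a dense open subset of $T_{6q}$ is determined by $\varphi(6q)$ elements of $k$ and one bit.

Let us outline the proof. The torus $T(K,A,B)$ is a twist of the torus of $3\times q$ matrices modulo scaling of rows and columns, with $K$ acting by inversion. We regard the columns as the vertices of a plane $q$-gon and show that inversion is birationally conjugate to projective duality. Unlike inversion, duality is compatible with $\mathrm{PGL}_3$.

It follows that $T(K,A,B)$ fibres over a twisted moduli space of polygons that does not depend on $A$. The generic fibre is a variety of frames in a hermitian space of rank three. We compare this fibre, by maps of degree two, with the fibres for $A=k^3$ and $A=k\times K$. For these two algebras the torus is rational.

Several ingredients are classical. The duality of polygons is studied in [FT] and [OST], and the self-duality of pentagons is [FT, Proposition 5]. Proposition 4.2 starts from Chasles's theorem that a triangle and its polar triangle are in perspective. The normal form in Proposition 4.3 is modelled on Kostant's slice. To our knowledge, the relation between duality and inversion is new, as is its application to tori.

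**Organization of this paper.** Section 2 fixes conventions and treats the rational tori used for comparison. Section 3 constructs the fibration, and Section 4 studies its generic fibre. Theorems 1.2 and 1.3 are proved in Section 5, and Theorem 1.1 in Section 6.

**Notation.**

- $\Gamma_F$ is the absolute Galois group of a field $F$.
- $D_q$ is the dihedral group of order $2q$, acting on $\mathbb Z/q$.
- For vectors $x,y$ with three coordinates, $x\cdot y$, $x\times y$ and $x\odot y$ are the dot product, the cross product and the coordinatewise product.
- For an invertible matrix $g$, we write $g^{-t}$ for its inverse transpose.
- A bar denotes conjugation in $K/k$, and $\mathrm N$, $\operatorname{Tr}$ denote its norm and trace.

## 2. Basic facts on twists and tori

Let a finite group $G$ act birationally on a geometrically integral $k$-variety $X$. After shrinking, we may assume that $X$ is affine and the action is regular. Let $\rho\colon\Gamma_k\to G$ be a continuous homomorphism. For a field $F\supset k$, define
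$$\gamma*x:=\rho(\gamma)(\gamma x)\qquad(\gamma\in\Gamma_F,\ x\in X(F^{\rm sep})).$$
The *twist* of $X$ by $\rho$ is the $k$-form of $X$ on whose points the Galois group acts by $*$. A $G$-equivariant birational map induces a birational map of twists.

We repeatedly use the following observation. Let $\phi\colon X\dashrightarrow Y$ be a rational map between integral varieties of the same dimension. If $\phi$ has a rational left inverse, defined at the image of the generic point, then $\phi$ is birational.

From now on, put
$$G:=\langle\epsilon\rangle\times S_3\times D_q,\qquad\epsilon^2=1.$$
Let $\rho$ be given by the Galois action on the embeddings of $K$, $A$ and $B$. Let $\mathbb T$ be the split torus of $3\times q$ matrices with invertible entries, modulo scaling of rows and columns. Its characters are the integer matrices whose rows and columns all sum to zero.

Let $S_3$ permute the rows, let $D_q$ permute the columns, and let $\epsilon$ act by inversion. Then the twist of $\mathbb T$ by $\rho$ is $T(K,A,B)$.

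**Lemma 2.1.** *The following varieties are rational over $k$:*

1. $T(K,k^3,B)$;
2. $T(K,k\times K,B)$;
3. $T(K,A,B)\times\mathbb A^2$, *for every $A$.*

*Proof.* (1) This torus is the square of the torus $T'$ with character lattice $I_K\otimes I_B$. The rationality of $T'$ is a case of Klyachko's theorem. We give a proof valid over every field.

Let $\theta_1,\dots,\theta_q$ be the conjugates of a primitive element of $B$, and put $a=(q-1)/2$. For polynomials $g,g'$ of degree at most $a$, consider
$$\mathbb P^a\times\mathbb P^a\dashrightarrow\mathbb G_m^q/\mathbb G_m,\qquad(g,g')\mapsto t=\bigl(g(\theta_j)/g'(\theta_j)\bigr)_j.$$
This descends to a map $\operatorname{Res}_{K/k}\mathbb P^a\dashrightarrow T'$.

Suppose that $(r,r')$ is another solution of the linear equations $r(\theta_j)=t_jr'(\theta_j)$. Then $gr'-g'r$ has $q$ roots and degree at most $q-1$, so it vanishes. For generic $(g,g')$, this forces $(r,r')$ to be a multiple of $(g,g')$. Solving the linear equations therefore gives a rational left inverse, and the map is birational.

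(2) We have $I_{k\times K}\cong\mathbb Z[C_2]$ and $I_K\otimes\mathbb Z[C_2]\cong\mathbb Z[C_2]$. Hence the torus is an open subset of $\operatorname{Res}_{K/k}\mathbb P^{q-1}$.

(3) Let $S$ be the torus with character lattice $I_K\otimes I_A$. It has dimension two, so it is rational [Vos98, §4.9]. There is an exact sequence
$$1\to S\to\operatorname{Res}_{B/k}S_B\to T(K,A,B)\to1.$$
The class of the generic $S$-torsor is killed by $q$, since the sequence splits over $B$. It is also killed by $12$, since $S$ splits over an extension of degree dividing $12$. So the class vanishes, and $T(K,A,B)\times S$ is birational to the rational variety $\operatorname{Res}_{B/k}S_B$. ∎

## 3. Inversion and the duality of polygons

Write $x_j$, with $j\in\mathbb Z/q$, for the columns of a matrix $x$. Define
$$\delta(x)_j:=x_{j-1}\times x_{j+1}.$$
Up to scaling of columns, we have
$$\delta(gx)=g^{-t}\delta(x)\qquad(g\in\mathrm{GL}_3).\tag{3.1}$$
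Moreover,
$$\delta^2(x)_j=(x_{j-2}\times x_j)\times(x_j\times x_{j+2})=\det(x_{j-2},x_j,x_{j+2})\,x_j.$$
Thus $\delta$ is a birational involution of $(\mathbb P^2)^q$. It induces a birational involution of $\mathbb T$ that commutes with $S_3\times D_q$.

Let $\mathbb T^\delta$ denote $\mathbb T$ with the action of $G$ in which $\epsilon$ acts by $\delta$ instead of by inversion.

**Proposition 3.1.** *The entrywise quotient*
$$\Phi\colon\mathbb T^\delta\dashrightarrow\mathbb T,\qquad\Phi(x)=\delta(x)/x,$$
*is a $G$-equivariant birational map.*

*Proof.* The map commutes with $S_3\times D_q$, and $\Phi(\delta(x))=x/\delta(x)=\Phi(x)^{-1}$. It remains to construct a left inverse.

Let $x$ be generic and put $t=\delta(x)/x$. Since $\delta(x)_j\cdot x_{j+1}=0$ and $\delta(x)_{j+1}\cdot x_j=0$, we get
$$t_j\cdot(x_j\odot x_{j+1})=0,\qquad t_{j+1}\cdot(x_j\odot x_{j+1})=0.$$
The vectors $t_j$ and $t_{j+1}$ are linearly independent. Indeed, varying $x_{j-1}$ moves $[t_j]$ along a line, while $t_{j+1}$ does not involve $x_{j-1}$ because $q\ge5$. Hence $x_j\odot x_{j+1}$ is proportional to $t_j\times t_{j+1}$.

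Let $\sigma$ be the shift of columns, and write endomorphisms of $\mathbb T$ additively. We have shown that
$$(1+\sigma)x=(t_j\times t_{j+1})_j\quad\text{in }\mathbb T.$$
The right-hand side depends only on the class of $t$ in $\mathbb T$. Since $q$ is odd,
$$(1+\sigma)(1+\sigma^2+\sigma^4+\dots+\sigma^{q-1})=1+\sum_{i=0}^{q-1}\sigma^i.$$
The last sum acts trivially on $\mathbb T$, so $1+\sigma$ is an automorphism. This recovers $x$ rationally from $t$. ∎

We next describe the fibres that will occur. Let $F\supset k$ be a field, $V=F^3$, and $b$ a nondegenerate symmetric bilinear form on $V$. Let $\operatorname{Tri}(V)\subset\mathbb P(V)^3$ be the variety of *triangles*, that is, of linearly independent triples $u=(u_1,u_2,u_3)$.

The *polar triangle* $u^*$ is given by the dual basis, so that $b(u_i,u_j^*)$ is the identity matrix. Let $\epsilon$ act by $u\mapsto u^*$, and let $S_3$ permute the vertices. We write $\mathcal O_A(b)$ for the twist of $\operatorname{Tri}(V)$ determined by $K$ and $A$. It is an $F$-variety of dimension six.

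Let $\mathcal P$ be the moduli space of plane $q$-gons with no three collinear vertices, modulo $\mathrm{PGL}_3$. We identify it with the variety of such polygons whose first four vertices form the standard projective frame. By (3.1), the group $\langle\epsilon\rangle\times D_q$ acts birationally on $\mathcal P$, with $\epsilon$ acting by $\delta$.

**Proposition 3.2.** *Let $F$ be the function field of the twist of $\mathcal P$ determined by $K$ and $B$. There is a nondegenerate diagonal bilinear form $b$ on $F^3$ such that, for every $A$,*
$$k\bigl(T(K,A,B)\bigr)\cong F\bigl(\mathcal O_A(b)\bigr).$$

*Proof.* By Proposition 3.1, we may replace the torus by the twist of $\mathbb T^\delta$. Taking columns gives an equivariant rational map $\mathbb T^\delta\dashrightarrow\mathcal P$, where $S_3$ acts trivially on the target. We compute the generic fibre of its twist. Note that $F/k$ is regular, so $KF/F$ is a quadratic field extension.

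Represent the generic point of the base by a polygon $\ell\in(\mathbb P^2)^q(F^{\rm sep})$ whose first four vertices are standard. It is defined over $K\widetilde BF$, where $\widetilde B$ is the Galois closure of $B$. Let $\Gamma_F$ act on polygons by $*$, through $\langle\epsilon\rangle\times D_q$. Since the class of $\ell$ is fixed, there are unique elements $g_\gamma\in\mathrm{PGL}_3(F^{\rm sep})$ with
$$\gamma*\ell=g_\gamma\ell.$$

On $\Gamma_{KF}$, the elements $g_\gamma^{-1}$ form a cocycle. It defines a central simple $KF$-algebra of degree three that is split by $K\widetilde BF$. This extension has degree dividing $2q$, which is prime to three, so the algebra is split. After a projective change of coordinates, we may therefore assume that
$$\gamma*\ell=\ell\qquad(\gamma\in\Gamma_{KF}).$$

For $\gamma\notin\Gamma_{KF}$, we then have $\gamma*\ell=M\ell$, where $M\in\mathrm{PGL}_3(KF)$ does not depend on $\gamma$. Applying $\gamma$ again and using (3.1) gives $\overline M^{-t}M=1$ in $\mathrm{PGL}_3$. By Hilbert's Theorem 90, $M$ is represented by a hermitian matrix.

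Replacing $\ell$ by $g\ell$, with $g\in\mathrm{GL}_3(KF)$, replaces $M$ by $\bar g^{-t}Mg^{-1}$. Hermitian forms for a separable quadratic extension are diagonalizable in every characteristic. So we may assume that $M$ is diagonal with entries in $F$. None of these choices involves $A$.

The fibre over $\ell$ is birationally parametrized by $U\mapsto U\ell$. Here $U$ is an invertible matrix whose rows are taken up to scalars, that is, a triangle. Let $\pi$ be the $S_3$-component of $\rho(\gamma)$. By (3.1),
$$\gamma*(U\ell)=\begin{cases}\pi\,\gamma(U)\,\ell&\text{if }\gamma\in\Gamma_{KF},\\ \pi\,\gamma(U)^{-t}M\,\ell&\text{otherwise.}\end{cases}$$
Put $b(u,v)=uM^{-1}v^t$ for row vectors $u,v$. The rows of $U^{-t}M$ form the $b$-dual basis to the rows of $U$. Hence the twisted generic fibre is birational to $\mathcal O_A(b)$. ∎

## 4. Frames in a hermitian space of rank three

In this section $F$ and $b$ are as in Proposition 3.2. We put $V=F^3$ and $\mathcal O_A=\mathcal O_A(b)$. Let $h(x,y)=b(x,\bar y)$ be the associated hermitian form on $V\otimes_kK$.

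Consider the flag variety
$$\mathrm{Fl}=\{(v,v')\in\mathbb P(V)^2\mid b(v,v')=0\}.$$
Its twist by $K$, for the involution exchanging $v$ and $v'$, is the threefold $\mathcal I$ of $h$-isotropic lines.

**Lemma 4.1.** *Over $F$, the variety $\mathcal O_{k^3}$ is rational, and $\mathcal O_{k\times K}$ is birational to $\mathcal I\times\mathbb A^3$.*

*Proof.* The map
$$\operatorname{Tri}(V)\to\mathrm{Fl}\times\mathrm{Fl},\qquad u\mapsto\bigl((u_2,u_3^*),(u_2^*,u_3)\bigr)$$
is birational, since $u_1$ is the orthogonal complement of $\langle u_2^*,u_3^*\rangle$.

The element $\epsilon$ exchanges the two factors. Hence $\mathcal O_{k^3}$ is birational to $\operatorname{Res}_{KF/F}\mathrm{Fl}$, which is rational.

The element $\epsilon\cdot(23)$ exchanges the two entries within each factor. Hence $\mathcal O_{k\times K}$ is birational to $\mathcal I\times\mathcal I$. It remains to see that $\mathcal I$ is rational over $F(\mathcal I)$.

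Over that field, $h$ has a basis $v,e,v'$ in which $v,v'$ is a hyperbolic pair and $e$ is orthogonal to both. A general isotropic line is spanned by a unique vector $v'+\alpha e+\beta v$ with
$$\operatorname{Tr}(\beta)+h(e,e)\,\mathrm N(\alpha)=0.$$
This equation defines an affine space of dimension three. ∎

We now map $\mathcal O_A$ onto a rational variety. Put
$$W=\{(p_1,p_2,p_3)\in(\textstyle\bigwedge^2V)^3\mid p_1+p_2+p_3=0\}.$$
Let $b_2$ be the form induced by $b$ on $\bigwedge^2V$, and set $n_i(p)=b_2(p_j,p_l)$ for $\{i,j,l\}=\{1,2,3\}$. The sextic form $n_1n_2n_3$ is $S_3$-invariant. It therefore descends to the twist $W_A$ of $W$ by $A$, which is an $F$-vector space of dimension six.

**Proposition 4.2.** *The variety $\mathcal O_A$ is birational over $F$ to the hypersurface*
$$\mathrm N(z)=-n_1(p)\,n_2(p)\,n_3(p)\qquad(p\in W_A,\ z\in KF)$$
*in the weighted projective space where $p$ has weight $1$ and $z$ has weight $3$.*

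*Proof.* For a triangle $u$, let $(g_{ij})$ be its Gram matrix, with inverse $(g^{ij})$. Define
$$p_i(u)=u_i\wedge u_i^*,\qquad\omega(u)=\frac{g_{12}g_{23}g_{31}}{\det(g_{ij})}.$$
These do not change when the $u_i$ are rescaled. Since $(g^{ij})$ is symmetric, $\sum_ip_i=\sum_{i,j}g^{ij}u_i\wedge u_j=0$. For $i\ne j$ we have $b_2(p_i,p_j)=g_{ij}g^{ij}$, so $\omega(u)\omega(u^*)=n_1n_2n_3$.

We obtain an $S_3$-equivariant rational map
$$\Theta\colon\operatorname{Tri}(V)\dashrightarrow Y:=\{zz'=-n_1n_2n_3\},\qquad u\mapsto[\,p(u):\omega(u):-\omega(u^*)\,],$$
where $p,z,z'$ have weights $1,3,3$. Since $p(u^*)=-p(u)$, the element $\epsilon$ corresponds to
$$[p:z:z']\mapsto[-p:-z':-z]=[p:z':z].$$
The twist of $Y$ is the stated hypersurface, so it suffices to prove that $\Theta$ is birational.

A general point $[p]\in\mathbb P(W)$ amounts to three distinct concurrent lines $L_1,L_2,L_3$ in $\mathbb P(V)$, with Plücker vectors $p_i$. We work over the function field of $\mathbb P(W)$. Let $m$ represent the common point of the lines, and let $y_i$ represent $L_i\cap m^\perp$. By genericity, $\mu:=b(m,m)\neq0$ and $b(y_i,y_j)\ne0$ for $i\neq j$.

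After replacing each $y_i$ by $b(y_j,y_l)y_i$, we may assume that
$$b(y_i,y_j)=\kappa\neq0\qquad\text{for all }i\ne j.$$
We also have $b(y_i,y_i)\ne\kappa$. Otherwise the pairing between the two bases $(y_i,y_j)$ and $(y_i,y_l)$ of the nondegenerate plane $m^\perp$ would be singular.

For a variable $s$, put
$$u_i(s)=m+sy_i,\qquad s'=-\mu/(\kappa s).$$
Then $b(u_i(s),u_j(s'))=0$ for $i\ne j$, while
$$d_i:=b(u_i(s),u_i(s'))=\mu\bigl(1-b(y_i,y_i)/\kappa\bigr)$$
is nonzero and independent of $s$. Hence $u(s)$ is a triangle with polar triangle $u(s')$, and
$$p(u(s))=(s'-s)\,p^0,\qquad p_i^0=(m\wedge y_i)/d_i.$$
Here $[p^0]$ is the generic point of $\mathbb P(W)$ with which we started.

The off-diagonal Gram entries of $u(s)$ equal $\mu+\kappa s^2=\kappa s(s-s')$. Since the $y_i$ are coplanar, $u_1(s)\wedge u_2(s)\wedge u_3(s)$ is $s^2$ times a constant. So the Gram determinant is $\Delta s^4$, with $\Delta\ne0$ independent of $s$. It follows that
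$$\Theta(u(s))=[\,p^0:c/s:c/s'\,],\qquad c=-\kappa^3/\Delta.$$
Thus the composite $\mathbb P(W)\times\mathbb G_m\dashrightarrow\operatorname{Tri}(V)\dashrightarrow Y$ is birational. All three varieties have dimension six, so $\Theta$ is birational. ∎

Finally, we construct a map in the other direction.

**Proposition 4.3.** *There is a separable dominant rational map $\mathcal I\times\mathbb A^3\dashrightarrow\mathcal O_A$ of degree two over $F$.*

*Proof.* Since $F$ is infinite, the algebra $A\otimes_kF$ has an invertible generator. Write its characteristic polynomial as
$$\chi(\lambda)=\lambda^3+a_2\lambda^2+a_1\lambda+a_0=\prod_{i=1}^3(\lambda-\xi_i),\qquad a_0\ne0.$$
To a triangle $u$ attach the operator $X$ with $Xu_i=\xi_iu_i$. The polar triangle gives the $b$-adjoint of $X$. This identifies $\mathcal O_A$ with the variety of $h$-self-adjoint operators on $V\otimes_kK$ whose characteristic polynomial is $\chi$.

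Fix $e_0\in V$ with $b(e_0,e_0)\ne0$. Let $\mathcal I^\circ\subset\mathcal I$ be the dense open set of lines $[v]$ for which $h(v,e_0)$ is invertible. Define
$$Z=\{(X,[v])\in\mathcal O_A\times\mathcal I^\circ\mid h(Xv,v)=0,\ h(Xv,e_0)=0\}.$$
We study its two projections.

**Step 1. The projection to $\mathcal I^\circ$.** The vectors $v$ and $e_0$ span a hyperbolic plane. Locally on $\mathcal I^\circ$, choose a hyperbolic partner $v'$ of $v$ in this plane, and a generator $e$ of the orthogonal complement. Put $c=h(e,e)$, which is invertible.

The operator $X$ is determined by the hermitian form $H(x,y)=h(Xx,y)$. The two equations defining $Z$ say that $H(v,v)=H(v,v')=0$. In the basis $v,e,v'$ we can therefore write
$$\lambda h-H=\begin{pmatrix}0&-\alpha&\lambda\\-\bar\alpha&c\lambda-r&-\beta\\\lambda&-\bar\beta&-s\end{pmatrix},\qquad r=\bar r,\quad s=\bar s.$$
The determinant of this matrix is
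$$-c\lambda^3+r\lambda^2+\operatorname{Tr}(\alpha\beta)\,\lambda+s\,\mathrm N(\alpha).$$
Hence $X$ has characteristic polynomial $\chi$ if and only if
$$r=-ca_2,\qquad\operatorname{Tr}(\alpha\beta)=-ca_1,\qquad s\,\mathrm N(\alpha)=-ca_0.$$
So $\alpha$ is an arbitrary invertible element, $\alpha\beta$ ranges over an affine line, and $r,s$ are determined. Thus $Z\to\mathcal I^\circ$ is Zariski locally trivial with fibre $\operatorname{Res}_{K/k}\mathbb G_m\times\mathbb A^1$. In particular, $Z$ is geometrically integral and birational to $\mathcal I\times\mathbb A^3$.

**Step 2. The projection to $\mathcal O_A$.** We compute its degree over $F^{\rm sep}$, where $v$ and $\bar v$ become independent points of $\mathbb P(V)$. For a generic triangle $u$, write
$$v=\sum v_iu_i,\qquad\bar v=\sum v_i'u_i^*,\qquad e_0=\sum c_iu_i=\sum c_i'u_i^*.$$
As the basis $u$ varies, the pairs $((c_i),(c_i'))$ run through all solutions of $\sum c_ic_i'=b(e_0,e_0)$. This is because $\mathrm{GL}_3$ is transitive on pairs of a vector and a covector with a given nonzero pairing. Hence the map
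$$\eta\colon\operatorname{Tri}(V)\dashrightarrow\mathbb P^2,\qquad u\mapsto\bigl[\xi_i^2c_ic_i'/\chi'(\xi_i)\bigr]_i$$
is dominant.

The equations $h(v,v)=h(Xv,v)=0$ read $\sum v_iv_i'=\sum\xi_iv_iv_i'=0$. They say that $(v_iv_i')_i$ is a multiple of $(1/\chi'(\xi_i))_i$.

Put $y_i=\xi_ic_i'v_i$ and $y_i'=\xi_ic_iv_i'$. The equation $h(Xv,e_0)=0$ and its conjugate say that $y$ and $y'$ lie on the line
$$\Lambda=\{y_1+y_2+y_3=0\}\subset\mathbb P^2.$$
So, apart from the open condition defining $\mathcal I^\circ$, the fibre of $Z$ over $u$ is the fibre over $\eta(u)$ of
$$\psi\colon\Lambda\times\Lambda\to\mathbb P^2,\qquad(y,y')\mapsto[y_1y_1':y_2y_2':y_3y_3'].$$

The three products form a basis of the symmetric bilinear forms on the plane $\sum y_i=0$, in every characteristic. Hence $\psi$ is the quotient map $\mathbb P^1\times\mathbb P^1\to\operatorname{Sym}^2\mathbb P^1$, which is separable of degree two.

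The open condition requires $\sum y_i/\xi_i$ and $\sum y_i'/\xi_i$ to be nonzero. These forms do not vanish identically on $\Lambda$, since the $\xi_i$ are distinct. As $\eta$ is dominant, the condition holds at both points of the generic fibre. Therefore $Z\to\mathcal O_A$ is dominant and separable of degree two. ∎

## 5. Proof of Theorems 1.2 and 1.3

Take $F$ and $b$ as in Proposition 3.2, and recall that they do not depend on $A$. By Proposition 3.2 and Lemma 4.1,
$$F(t_1,\dots,t_6)\cong k\bigl(T(K,k^3,B)\bigr),\tag{5.1}$$
$$F(\mathcal I)(t_1,t_2,t_3)\cong k\bigl(T(K,k\times K,B)\bigr).\tag{5.2}$$
By Lemma 2.1, both fields are purely transcendental over $k$.

*Proof of Theorem 1.3.* Assertion (2) follows from Propositions 3.2 and 4.2: choose linear coordinates on $W_A$ and set one of them equal to $1$. The first part of (1) is (5.1).

Now let $q=5$. A general pentagon is projectively equivalent to
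$$\ell_1=(1,0,0),\quad\ell_2=(0,1,0),\quad\ell_3=(1,0,1),\quad\ell_4=(s,t,1),\quad\ell_5=(0,1,1).$$
Consecutive vertices are orthogonal for the matrix $D=\operatorname{diag}(1/s,1/t,-1)$. Hence $\delta(\ell)=D\ell$, and $\epsilon$ acts trivially on $\mathcal P$.

Passing to the conic through the five vertices gives an $S_5$-equivariant birational map from $\mathcal P$ to $\overline M_{0,5}$. Thus $F$ is the function field of a del Pezzo surface of degree five. Such a surface is rational over any field, by the theorem of Enriques and Swinnerton-Dyer; see [Sko]. ∎

*Proof of Theorem 1.2.* Write $K=k(\theta)$ and $z=z_0+\theta z_1$. By Theorem 1.3 (2), the field $k(T(K,A,B))$ is obtained from $F(t_1,\dots,t_5,z_1)$ by adjoining a root $z_0$ of
$$(z_0+\theta z_1)(z_0+\bar\theta z_1)=f.$$
Since $f\ne0$ and $\theta\ne\bar\theta$, this quadratic equation is irreducible and separable. By (5.1), the smaller field is purely transcendental over $k$. This gives the first inclusion.

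By Propositions 3.2 and 4.3, the field $F(\mathcal I)(t_1,t_2,t_3)$ is a separable quadratic extension of $k(T(K,A,B))$. By (5.2), it is purely transcendental over $k$. This gives the second inclusion. ∎

**Remark 5.1.** Suppose that $A$ is a field. Then the conic in Theorem 1.3 has no rational point, because $f$ has a simple zero along a prime divisor whose residue field does not contain $K$. So rationality cannot be obtained by finding a section of this conic bundle.

## 6. Proof of Theorem 1.1

Let $L/k$ be cyclic of degree $6q$, and let $K$, $A$ and $B$ be its subfields of degrees $2$, $3$ and $q$. Then
$$I_K\otimes I_A\otimes I_B\cong\mathbb Z[\zeta_2]\otimes\mathbb Z[\zeta_3]\otimes\mathbb Z[\zeta_q]\cong\mathbb Z[\zeta_{6q}].$$
Hence $T_{6q}=T(K,A,B)$, and Theorem 1.2 gives separable maps of degree two
$$\mathbb P^{2q-2}\dashrightarrow T_{6q}\dashrightarrow\mathbb P^{2q-2}.\tag{6.1}$$

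Let $T$ be any stably rational torus split by $L$. By Chistov's theorem, $T$ is birational to a product of tori $T_e$ with $e\mid6q$. For $e\ne6q$, the integer $e$ has at most two prime divisors, so $T_e$ is rational. Thus $T$ is birational to $T_{6q}^{\,r}\times\mathbb A^s$ for some $r,s\ge0$.

If $r=0$, then $T$ is rational and there is nothing to prove. Otherwise put $Y=T_{6q}^{\,r-1}\times\mathbb A^s$. Since $2q-2\ge2$, repeated use of Lemma 2.1 (3) shows that $\mathbb P^{2q-2}\times Y$ is rational. Taking the product of (6.1) with $Y$ gives the required maps. ∎
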